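# Exact Delay: The Complexity of Minimal Lookahead

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a delay game, the player producing the output sees some of her opponent's future moves before she commits to her own. For winning conditions given by deterministic parity automata, deciding whether some lookahead lets her win is ExpTime-complete. The complexity of finding the least such lookahead has been open: it can be computed in doubly-exponential time and approximated within a factor of two in exponential time.

We close this gap. Deciding whether a lookahead given in binary suffices is 2ExpTime-complete, even for safety or reachability automata, and even if the optimum is known to be one of two consecutive numbers. In contrast, the optimum can be approximated within a factor of $1+\varepsilon$ in time exponential in the automaton and in $1/\varepsilon$, and the exponential dependence on $1/\varepsilon$ is unavoidable. Exact optimization is complete for triply-exponential time for non-deterministic and universal automata, and for quadruply-exponential time for LTL.

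Finally, our construction also determines the complexity of safety games and of discounted Markov decision processes with a given observation delay.

## 1 Introduction

Reactive synthesis asks for a program that turns an infinite stream of inputs into an infinite stream of outputs while meeting a specification. Following Büchi and Landweber [1], one treats this problem as a game. Player $I$ supplies the input letters, Player $O$ answers each of them with an output letter, and her winning strategies are the correct programs.

If the inputs pass through a buffer, then Player $O$ need not answer at once. The delay games of Hosch and Landweber [9] model this by keeping Player $I$ a number $k$ of letters ahead. Increasing $k$ can only help Player $O$, but it costs buffer space and latency. One therefore wants the *minimal lookahead* with which she wins.

Whether this number is finite is well understood. Klein and Zimmermann showed that the question is ExpTime-complete for deterministic parity automata, and that the minimal lookahead is at most exponential if it is finite [10]. In their work on Prompt-LTL delay games [11], they proved the corresponding triply-exponential bounds for LTL and doubly-exponential bounds for non-deterministic and universal automata.

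Much less is known about computing the number. Storing the buffer in the positions of a parity game gives a doubly-exponential algorithm for deterministic parity automata. Zimmermann [14] gave an exponential-time algorithm that approximates the minimal lookahead within a factor of two. To the best of our knowledge, neither result has been improved, and the only known lower bound is the ExpTime-hardness inherited from the finiteness question. This leaves an exponential gap.

**Our Contribution.** We start from the idea behind the upper bounds of [10, 11]: one saves an exponential by storing the *behavior* that the lookahead induces in the automaton, rather than the lookahead itself. We apply this idea to the optimization problem and determine how far it reaches.

First, we keep a queue of behaviors of short blocks. For a deterministic parity automaton with $n$ states, this approximates the minimal lookahead within a factor of $1+\varepsilon$ in time $2^{O(n^4/\varepsilon)}$, up to a polynomial factor (Theorem 1).

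Second, and this is our main result, the saving is lost if one asks for the exact value. Deciding whether a given lookahead suffices is 2ExpTime-complete (Theorem 2). Hardness holds for safety automata. It also holds for reachability automata, where the finiteness question is only PSpace-complete [10]. The new ingredient is a checksum of constant size that the two players compute together. If the lookahead is exactly $k$, it forces Player $I$ to repeat what he wrote $k$ positions earlier.

Third, we prove unconditionally that the term $1/\varepsilon$ in the exponent of our running time cannot be replaced by $(1/\varepsilon)^\gamma$ for any $\gamma<1$ (Theorem 3).

Fourth, we combine the checksum with the method of [11] for comparing large numbers through interaction. Exact optimization turns out to be 3ExpTime-complete for non-deterministic and universal automata, and 4ExpTime-complete for LTL (Theorem 4).

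Fifth, we show that safety games and discounted Markov decision processes with delayed observations are ExpTime-complete if the delay is given in unary, and 2ExpTime-complete if it is given in binary (Theorem 5).

**Related Work.** Holtmann, Kaiser, and Thomas [8] proved that constant lookahead suffices for $\omega$-regular conditions, using games played on blocks and on their finite abstractions. Winter and Zimmermann [13] studied finite-state strategies for such games. The work closest to ours is [14]. Its algorithm uses two consecutive blocks of a prescribed length, and Section 3 generalizes it to longer queues. Our lower bounds borrow two devices: the bad $j$-pairs of [10], of which we need a two-sided variant, and the marking of copy errors from [11].

Chen et al. [3] gave algorithms for safety games under a given delay that are exponential in the delay. Fränzle et al. [5] related these games to delay games, and showed that winning them under every delay is PSpace-complete. For Markov decision processes with a given delay, the best lower bound we are aware of is the NP-hardness proved by Walsh et al. [12]. Finally, Filiot and Winter [4] studied lookahead for specifications with partial domain, where it may have to be unbounded.

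## 2 Preliminaries

Positions of words are numbered from $0$, and $\alpha(p)$ is the letter of $\alpha$ at position $p$. For words $\alpha$ and $\beta$ of the same finite or infinite length, $\alpha\otimes\beta$ is the word of pairs $(\alpha(p),\beta(p))$.

### 2.1 Automata and Parity Games

A deterministic parity automaton is a tuple $\mathcal A=(Q,\Sigma,q_I,\delta,\Omega)$ with $\delta\colon Q\times\Sigma\to Q$ and a coloring $\Omega\colon Q\to\mathbb N$. A run is accepting if the largest color seen infinitely often is even. We write $|\mathcal A|$ for the size of an explicit description of $\mathcal A$.

In a *safety* automaton, a run is accepting if it avoids a designated sink. In a *reachability* automaton, it is accepting if it enters that sink. Both are special parity automata. Non-deterministic and universal automata may have several initial states and several transitions per letter. They accept a word if some run, respectively every run, is accepting. We use LTL with the usual operators $\mathbf X$, $\mathbf F$, $\mathbf G$, and $\mathbf U$.

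We need the following standard facts (see [6]). Non-deterministic and universal parity automata can be turned into deterministic ones in exponential time, and LTL formulas in doubly-exponential time. A parity game with $N$ vertices and $c$ colors can be solved in time $N^{O(c)}$.

### 2.2 Delay Games

Let $L\subseteq(\Sigma_I\times\Sigma_O)^\omega$ and $k\ge1$. In the game $\Gamma_k(L)$ with *lookahead* $k$, Player $I$ (he) builds $\alpha\in\Sigma_I^\omega$ and Player $O$ (she) builds $\beta\in\Sigma_O^\omega$. The letters are picked in the order
$$\alpha(0)\cdots\alpha(k-1)\;\;\beta(0)\;\;\alpha(k)\;\;\beta(1)\;\;\alpha(k+1)\;\;\beta(2)\cdots.$$
A strategy selects a player's next letter based on all letters picked so far. Thus:

- Player $O$ picks $\beta(p)$ knowing $\alpha(0)\cdots\alpha(p+k-1)$.
- Player $I$ picks $\alpha(p+k)$ knowing $\beta(0)\cdots\beta(p)$.

Player $O$ wins $\Gamma_k(L)$ if she has a strategy all of whose outcomes $\alpha\otimes\beta$ are in $L$. In the notation of [11], this is the game with the constant delay function satisfying $f(0)=k$.

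If she wins $\Gamma_k(L)$, then she wins $\Gamma_{k+1}(L)$ by ignoring the additional letter. The *minimal lookahead* $\mathrm{opt}(L)$ is the least $k$ for which she wins, or $\infty$ if there is none. We abbreviate $\mathrm{opt}(L(\mathcal A))$ by $\mathrm{opt}(\mathcal A)$.

**Proposition 1 ([10]).** *There is a polynomial $P$ such that every deterministic parity automaton $\mathcal A$ with $n$ states satisfies $\mathrm{opt}(\mathcal A)\le 2^{P(n)}$ or $\mathrm{opt}(\mathcal A)=\infty$.*

### 2.3 Alternating Turing Machines

Our alternating machines have one tape and halt on every computation path. Every non-halting configuration $x$ is existential or universal, and has two successors $\mathrm{succ}_0(x)$ and $\mathrm{succ}_1(x)$, which may coincide. The initial configuration is not halting.

A reachable configuration is *good* if it is halting and accepting, or existential with a good successor, or universal with two good successors. Otherwise it is *bad*. An input is accepted if its initial configuration is good.

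We write configurations as words over an alphabet $\Lambda$ consisting of the tape symbols and of the pairs of a state and a tape symbol. They are padded with blanks to a common length. For $c\in\{0,1\}$, a finite automaton depending only on the machine can check on $y\otimes x$ that $y$ is a non-halting configuration and that $x=\mathrm{succ}_c(y)$.

**Proposition 2 ([2]).** *Let $S(n)\ge n$ be space-constructible. Every language decidable in deterministic time $2^{O(S(n))}$ is accepted by such a machine in space $O(S(n))$.*

## 3 Approximating the Minimal Lookahead

In this section, we fix a deterministic parity automaton $\mathcal A=(Q,\Sigma_I\times\Sigma_O,q_I,\delta,\Omega)$ with $n$ states and write $\Gamma_k$ for $\Gamma_k(L(\mathcal A))$. Throughout the paper, $1/\varepsilon$ is a positive integer.

**Theorem 1.** *Given $\mathcal A$ and $\varepsilon$, one can compute in time $2^{O(n^4/\varepsilon)}\cdot|\mathcal A|^{O(1)}$ some $K\in\mathbb N\cup\{\infty\}$ with*
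$$\mathrm{opt}(\mathcal A)\le K\le(1+\varepsilon)\cdot\mathrm{opt}(\mathcal A).$$

*Proof.* For $g,h\ge1$, we define below a parity game $\mathcal G_{g,h}$ in which the lookahead consists of $h$ blocks of length $g$. It has $2^{O(n^3h)}$ vertices and at most $n$ colors. If $g$ is a power of two, it can be built in time $2^{O(n^3h)}(|\mathcal A|+\log g)^{O(1)}$. Lemma 1 shows that
$$O\text{ wins }\Gamma_{(h-1)g+1}\quad\Longrightarrow\quad O\text{ wins }\mathcal G_{g,h}\quad\Longrightarrow\quad O\text{ wins }\Gamma_{hg}.$$

Let $H=4/\varepsilon+1$. We solve $\mathcal G_{g,h}$ for every $h\le H$ and every power of two $g\le2^{P(n)}$. We return the least product $K=hg$ such that Player $O$ wins $\mathcal G_{g,h}$, or $\infty$ if she wins none of these games. This takes the stated time, and the second implication gives $\mathrm{opt}(\mathcal A)\le K$.

Now assume that $k=\mathrm{opt}(\mathcal A)$ is finite. Let $g$ be the least power of two with $(H-1)g+1\ge k$, and let $h\ge1$ be least with $(h-1)g+1\ge k$. Then $h\le H$, and $g\le2^{P(n)}$ by Proposition 1. The first implication gives $K\le hg$.

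If $g=1$, then $hg=k$. Otherwise, minimality of $g$ yields $k>(H-1)g/2=2g/\varepsilon$, and minimality of $h$ yields $(h-2)g<k$. Hence $hg<k+2g<(1+\varepsilon)k$. ∎

It remains to construct $\mathcal G_{g,h}$. Since $g$ may be exponential, we cannot afford to store the blocks. As in [10, 11], we record only what Player $O$ can achieve on a block.

The *behavior* of $u\in\Sigma_I^+$ is the set $r_u\subseteq Q\times\Omega(Q)\times Q$ defined as follows. It contains $(q,c,q')$ if there is a $v\in\Sigma_O^{|u|}$ such that the run $q_0\cdots q_{|u|}$ on $u\otimes v$ from $q_0=q$ satisfies $q_{|u|}=q'$ and $\max_{i\ge1}\Omega(q_i)=c$. Every state is the first component of some triple in $r_u$.

Let $R_g=\{r_u\mid u\in\Sigma_I^g\}$, a set of size at most $2^{n^3}$. We have
$$r_{uu'}=\{(q,\max\{c,c'\},q'')\mid (q,c,q')\in r_u\text{ and }(q',c',q'')\in r_{u'}\text{ for some }q'\}.$$
So $R_{2g}$ can be computed from $R_g$ in time $2^{O(n^3)}$, while $R_1$ can be read off $\mathcal A$.

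The vertices of $\mathcal G_{g,h}$ are the triples $(q,c,\bar r)$ with $q\in Q$, $c\in\Omega(Q)$, and $\bar r$ a sequence of at most $h$ elements of $R_g$. Such a vertex has color $c$. The initial vertex consists of $q_I$, its color, and the empty sequence. The moves are as follows:

- If $|\bar r|<h$, then Player $I$ appends an element of $R_g$ to $\bar r$.
- If $\bar r=r_0\cdots r_{h-1}$, then Player $O$ picks a triple $(q,c',q')\in r_0$ and moves to $(q',c',r_1\cdots r_{h-1})$.

Thus, Player $I$ produces behaviors $r_0r_1\cdots$, and Player $O$ produces triples $(q_i,c_i,q_{i+1})\in r_i$ with $q_0=q_I$. She picks the $i$-th triple knowing $r_0,\dots,r_{i+h-1}$. She wins if the largest color occurring infinitely often in $c_0c_1\cdots$ is even.

**Lemma 1.** *Let $g,h\ge1$.*

1. *If Player $O$ wins $\Gamma_{(h-1)g+1}$, then she wins $\mathcal G_{g,h}$.*
2. *If Player $O$ wins $\mathcal G_{g,h}$, then she wins $\Gamma_{hg}$.*

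*Proof.* 1.) Whenever Player $I$ picks $r_i$, Player $O$ chooses a word $u_i\in\Sigma_I^g$ with that behavior and feeds it to her winning strategy for the delay game. When her $i$-th triple is due, the input is defined up to position $(i+h)g-1$. Her strategy has therefore produced $\beta(p)$ for all $p$ with $p+(h-1)g\le(i+h)g-1$, that is, for all $p<(i+1)g$.

In particular, it has produced the answer $v_i\in\Sigma_O^g$ to $u_i$. She picks the triple describing the run on $u_i\otimes v_i$ from $q_i$. These runs concatenate to an accepting run of $\mathcal A$, and $c_i$ is the largest color of the $i$-th piece. So she wins the play.

2.) Player $O$ splits the input into blocks $u_0u_1\cdots$ of length $g$ and feeds their behaviors to her winning strategy for $\mathcal G_{g,h}$. When she has to pick $\beta(ig)$, she knows $u_0,\dots,u_{i+h-1}$, so the strategy provides the $i$-th triple. She chooses a word $v_i$ witnessing that this triple is in $r_{u_i}$ and plays it in her next $g$ moves. The largest color of the resulting run on the $i$-th block is $c_i$, so the run is accepting. ∎

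By Lemma 1, Player $O$ wins $\Gamma_k$ if and only if she wins $\mathcal G_{1,k}$. Together with Proposition 1, this recovers the known upper bound for the exact problem (cf. [14]).

**Corollary 1.** *Whether Player $O$ wins $\Gamma_k$ can be decided in time $2^{O(n^4k)}\cdot|\mathcal A|^{O(1)}$, and $\mathrm{opt}(\mathcal A)$ can be computed in doubly-exponential time.*

## 4 Lower Bounds for Deterministic Automata

We now prove lower bounds matching Corollary 1 and Theorem 1. Player $I$ will write down configurations of an alternating machine with an exponentially long tape.

In the hardness proofs of [10, 11], Player $O$ exposes an incorrect step by pointing at the same tape cell in two consecutive configurations. This is not available here, as a small deterministic automaton cannot remember the address of a cell. Moreover, by Theorem 1, no reduction that tolerates a change of the lookahead by a constant factor can prove more than ExpTime-hardness. We have to exploit the precise order of the moves.

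We first present two tools. One compares two words of equal length, and the other fixes that length.

### 4.1 Comparing Words by Checksums

Let $\mathbb Z_3$ be the integers modulo three. A *sign* is a non-zero element of $\mathbb Z_3$, that is, $1$ or $-1$. For $a\in\Lambda$, let $e_a\in\mathbb Z_3^\Lambda$ be the unit vector of coordinate $a$. The *checksum* of a word $x=x_0\cdots x_{\ell-1}\in\Lambda^\ell$ under signs $t=t_0\cdots t_{\ell-1}$ is
$$\mathrm{sum}(x,t)=\sum_{i<\ell}t_i\,e_{x_i}\in\mathbb Z_3^\Lambda.$$
The number of possible checksums does not depend on $\ell$.

Consider the following game with rounds $i=0,\dots,\ell-1$. In round $i$, Player $I$ reveals letters $x_i,y_i\in\Lambda$, then Player $O$ picks a sign $t_i$, and then Player $I$ picks a sign $s_i$. If $x=y$, he achieves $\mathrm{sum}(x,t)=\mathrm{sum}(y,s)$ by copying her signs. If $x\ne y$, she can prevent this, although he has the last move.

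**Lemma 2.** *Player $O$ has a strategy ensuring that $x\ne y$ implies $\mathrm{sum}(x,t)\ne\mathrm{sum}(y,s)$.*

*Proof.* Let $\Delta_i=\sum_{i'<i}(t_{i'}e_{x_{i'}}-s_{i'}e_{y_{i'}})$. In round $i$, let $a=x_i$ and $z=\Delta_i(a)$. Player $O$ picks
$$t_i=\begin{cases}1&\text{if }z=0,\\ z&\text{if }z\ne0\text{ and }y_i\ne a,\\ -z&\text{if }z\ne0\text{ and }y_i=a.\end{cases}$$

If $y_i\ne a$, then $\Delta_{i+1}(a)=z+t_i$. This is $1$ if $z=0$ and $2z\neq 0$ otherwise. Hence $\Delta_{i+1}\ne0$.

Now let $y_i=a$ and $\Delta_i\ne0$. If $z\ne0$, then $\Delta_{i+1}(a)=z-z-s_i\ne0$. If $z=0$, then some other coordinate of $\Delta_i$ is non-zero, and round $i$ does not change it. Again $\Delta_{i+1}\ne0$.

Thus, the difference is non-zero after the first mismatch and stays non-zero until the end. ∎

### 4.2 Measuring Distances by Rulers

Fix $m\ge1$ and $\ell=2^m$. We call the elements of $\{0,\dots,m\}$ *levels*. The *ruler* is the sequence $\rho_0\rho_1\cdots$ where $\rho_i$ is the largest $j\le m$ such that $2^j$ divides $i$. In particular, $\rho_i=m$ if and only if $\ell$ divides $i$.

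Let $\lambda_0\lambda_1\cdots$ be a sequence of levels and let $j<m$. A pair $(i,i')$ with $i<i'$ is a *$j$-defect* if

- $\lambda_i\ge j$ and $\lambda_{i'}\ge j$,
- all levels strictly between $i$ and $i'$ are smaller than $j$, and
- either both or neither of $\lambda_i$ and $\lambda_{i'}$ are equal to $j$.

The case where both equal $j$ is a bad $j$-pair in the sense of [10, 11]. Excluding bad pairs bounds the distance between consecutive occurrences of $m$ from above. Excluding all defects determines it.

**Lemma 3.**

1. *The ruler has no defect.*
2. *Let $\lambda_0=m$ and let $i'$ be the least index with $\lambda_{i'}\ne\rho_{i'}$. Then $\lambda_0\lambda_1\cdots$ has a defect $(i,i')$ with $i'<i+\ell$.*

*Proof.* 1.) Let $j<m$. The indices of level at least $j$ are the multiples of $2^j$, and those of level exactly $j$ are the odd multiples. Of two consecutive multiples, exactly one is odd.

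2.) Let $j=\min\{\lambda_{i'},\rho_{i'}\}<m$. Then $i'$ is a positive multiple of $2^j$. Put $i=i'-2^j$. The sequence agrees with the ruler before $i'$, so $\lambda_i=\rho_i\ge j$ and all levels strictly between $i$ and $i'$ are below $j$.

Exactly one of $\rho_i,\rho_{i'}$ equals $j$, and exactly one of $\lambda_{i'},\rho_{i'}$ equals $j$. Therefore, $\lambda_i=j$ if and only if $\lambda_{i'}=j$. So $(i,i')$ is a $j$-defect, and $i'-i=2^j<\ell$. ∎

### 4.3 Lower Bounds on Exact Optimization

We can now prove our main result.

**Theorem 2.** *The following problem is 2ExpTime-complete: given a deterministic parity automaton $\mathcal A$ and $k$ in binary, does Player $O$ win $\Gamma_k(L(\mathcal A))$? Hardness holds for safety automata and for reachability automata, even under the promise $\mathrm{opt}(\mathcal A)\in\{k,k+1\}$.*

*Proof.* Membership follows from Corollary 1. For hardness, take a language in 2ExpTime. By Proposition 2, it is accepted by an alternating machine $\mathcal M$ that uses at most $2^m$ tape cells on input $w$, where $m$ is polynomial in $|w|$.

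Below, we construct in time polynomial in $m+|w|$ a deterministic automaton with two sinks $\top$ and $\bot$, called the *referee*. Let $k=2^{m+1}$. Let $L$ be any language that contains all words leading to $\top$ and no word leading to $\bot$. Lemma 4 implies
$$\mathrm{opt}(L)=\begin{cases}k+1&\text{if }\mathcal M\text{ accepts }w,\\ k&\text{otherwise.}\end{cases}\tag{1}$$
This applies to the safety condition "avoid $\bot$" and to the reachability condition "reach $\top$". ∎

It remains to construct the referee. Fix $\mathcal M$, an input $w$, and any $m\ge1$ such that all configurations reachable on $w$ fit into $\ell=2^m$ tape cells. We regard $\mathcal M$ as a constant.

**Cells and rows.** A play is divided into *cells* of $d$ positions, where cell $i$ consists of the positions $di,\dots,di+d-1$. We put $k=d\ell$. In this section $d=2$, but the correctness proof works for all $d\ge2$, which we use in Section 5.

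The letters are tuples, from which the referee reads the following data in cell $i$. It ignores all other components.

| | First position of cell $i$ | Last position of cell $i$ |
|---|---|---|
| Player $I$ | a level $\lambda_i$ and letters $x_i,y_i\in\Lambda$ | a sign $s_i$ |
| Player $O$ | a bit $c_i$ and, optionally, a *claim* $j\in\{0,\dots,m\}$ | a sign $t_i$ |

In addition, Player $O$ picks a sign $\pi$ at position $0$, her *prediction*.

A *row* starts at a cell of level $m$ and ends just before the next such cell. Rows are numbered from $0$. We write $x^\nu,y^\nu,s^\nu,t^\nu$ for the sequences of the respective data in row $\nu$, and $c^\nu$ for the bit in its first cell.

Intuitively, $x^\nu$ is the $\nu$-th configuration and $y^\nu$ is a copy of the previous one. A computation step can then be checked within a single row, and the checksum guards the copying. Claims are used to report defects. The prediction only serves to rule out lookahead below $k$.

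**The referee.** After reading cell $i$, the referee applies the first of the following rules whose premise holds, if there is one. The sinks are never left.

- **(R1)** If $i=0$ and $\lambda_0\ne m$, it moves to $\top$.

- **(R2)** If cell $i$ carries a claim $j$, it stops applying rules and only verifies this claim. If $j=m$ or $\lambda_i<j$, it moves to $\bot$. Otherwise, it waits for the next cell $i'$ with $\lambda_{i'}\ge j$. It then moves to $\top$ if $(i,i')$ is a $j$-defect, and to $\bot$ if not.

- **(R3)** If cell $i$ starts row $1$, it evaluates row $0$. If $\pi$ differs from the last sign of $s^0$, it moves to $\bot$. Otherwise, if $x^0$ is not the initial configuration on $w$ padded with blanks, it moves to $\top$.

- **(R4)** If cell $i$ starts row $\nu+1$ with $\nu\ge1$, it evaluates row $\nu$ by two tests.

  - *Checksum test:* $\mathrm{sum}(y^\nu,s^\nu)=\mathrm{sum}(x^{\nu-1},t^{\nu-1})$.
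  - *Successor test:* either $y^\nu$ is an existential configuration and $x^\nu$ is one of its successors, or $y^\nu$ is a universal configuration and $x^\nu=\mathrm{succ}_{c^{\nu-1}}(y^\nu)$.

  If a test fails, it moves to $\top$. If both succeed and $x^\nu$ is halting, it moves to $\bot$ if $x^\nu$ is accepting, and to $\top$ otherwise.

The referee stores the position modulo $d$ and the data of the current cell. For (R2), it stores $j$ and whether $\lambda_i=j$. For (R3), it stores two signs and the state of an automaton of size $O(|w|+1)$ for the initial configuration. For (R4), it stores three checksums, two bits, and the states of a fixed number of fixed finite automata. It only needs to know whether the current row is row $0$, not its number. So for $d=2$ it can be constructed in time polynomial in $m+|w|$.

We say that a player *forces* a sink if that player has a strategy all of whose outcomes lead the referee to this sink.

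**Lemma 4.**

1. *With lookahead $k-1$, Player $I$ forces $\bot$.*
2. *With lookahead $k$, Player $I$ forces $\bot$ if $\mathcal M$ accepts $w$.*
3. *With lookahead $k$, Player $O$ forces $\top$ if $\mathcal M$ rejects $w$.*
4. *With lookahead $k+1$, Player $O$ forces $\top$.*

*Proof.* With lookahead $k=d\ell$, the order of the moves has the following consequences.

- **(T1)** At the first position of cell $i$, Player $O$ knows Player $I$'s moves in all cells before cell $i+\ell$.
- **(T2)** At the last position of cell $i$, she also knows his move at the first position of cell $i+\ell$, since $d\ge2$.
- **(T3)** At each position of cell $i+\ell$, Player $I$ knows her move at the corresponding position of cell $i$.

*Strategies for Player $I$.* He always plays the ruler, that is, $\lambda_i=\rho_i$ for all $i$. Then (R1) does not apply and every row has $\ell$ cells. Every application of (R2) ends in $\bot$, because level $m$ occurs infinitely often and there is no defect by Lemma 3.1. So we may assume that (R2) is never applied.

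1.) The last sign of row $0$ is at position $k-1$. With lookahead $k-1$, Player $I$ picks it knowing $\beta(0)$. He picks $-\pi$, and (R3) leads to $\bot$.

2.) Player $I$ writes the initial configuration as $x^0$, which is good. For $\nu\ge1$, as long as $x^{\nu-1}$ is not halting, he plays
$$y^\nu=x^{\nu-1}\qquad\text{and}\qquad s^\nu=t^{\nu-1}.$$
If $x^{\nu-1}$ is existential, he lets $x^\nu$ be a good successor. If it is universal, he lets $x^\nu=\mathrm{succ}_{c^{\nu-1}}(x^{\nu-1})$. His remaining choices are arbitrary.

This is a strategy: by (T3), he knows $c^{\nu-1}$ at the first position of row $\nu$, and he knows $t_i$ when he picks $s_{i+\ell}$. Both tests succeed on all these rows, and all the configurations are good. Since every computation path halts, he eventually writes an accepting configuration. The referee then moves to $\bot$, unless a wrong prediction has sent it there already.

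*Strategies for Player $O$.* Her lookahead is at least $k$, so (T1) and (T2) hold. If $\lambda_0\ne m$, then (R1) leads to $\top$. So assume $\lambda_0=m$.

She predicts $\pi=s_{\ell-1}$. She makes at most one claim: she claims $j$ in the first cell $i$ for which there is a $j$-defect $(i,i')$ with $i'<i+\ell$, for some $j$. Both choices are possible by (T1). If the referee is not yet in a sink when she makes her claim, then (R2) leads to $\top$.

By Lemma 3.2, a deviation from the ruler is always preceded by her claim. Hence, the levels agree with the ruler up to her claim, and forever if she makes none. She will choose her bits and signs without regard to the levels, treating the cells $\nu\ell,\dots,(\nu+1)\ell-1$ as row $\nu$. Until her claim, the referee thus runs as it would if Player $I$ played the ruler and there were no claim. It suffices to force $\top$ in that situation. There, her prediction is correct, so (R3) does not lead to $\bot$.

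3.) In row $\nu$, she picks her signs by the strategy of Lemma 2, applied to the words $x^\nu$ and $y^{\nu+1}$ and to Player $I$'s signs $s^{\nu+1}$. To pick $t_i$, this strategy needs $x_i$, $y_{i+\ell}$, and the data of its earlier rounds, the latest of which is $s_{i+\ell-1}$. She knows these by (T1) and (T2). Consequently, the checksum test for row $\nu+1$ succeeds only if $y^{\nu+1}=x^\nu$.

By (T1), she knows $x^\nu$ when she picks $c^\nu$. If $x^\nu$ is a bad universal configuration, she picks $c^\nu$ such that $\mathrm{succ}_{c^\nu}(x^\nu)$ is bad. Otherwise her bit is arbitrary.

Either (R3) leads to $\top$, or $x^0$ is the initial configuration, which is bad. If $x^{\nu-1}$ is bad and both tests for row $\nu$ succeed, then $x^\nu$ is a bad successor of $x^{\nu-1}$. So (R4) never leads to $\bot$. As every computation path halts, eventually a test fails or a rejecting configuration is written. In both cases the referee moves to $\top$.

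4.) With lookahead $k+1$, Player $O$ knows $\alpha(0)\cdots\alpha(2k-1)$ when she picks $t_{\ell-1}$ at position $k-1$. In particular, she knows $\mathrm{sum}(y^1,s^1)$. The two values of $t_{\ell-1}$ give different values of $\mathrm{sum}(x^0,t^0)$, so she can make the checksum test for row $1$ fail. The referee reaches $\top$ by (R3) or by the first application of (R4). ∎

### 4.4 Lower Bounds on Approximation

In the reduction, a relative precision of about $1/(2\ell)$ suffices to simulate $\ell$ tape cells. This linear relation yields the following complement to Theorem 1.

**Theorem 3.** *No deterministic algorithm solves the approximation problem of Theorem 1 in time $2^{O(1/\varepsilon)+|\mathcal A|^{O(1)}}$, not even for safety or for reachability automata. In particular, none runs in time $2^{|\mathcal A|^{O(1)}\cdot(1/\varepsilon)^\gamma}$ for a constant $0\le\gamma<1$.*

*Proof.* Suppose there is an algorithm with running time $2^{c/\varepsilon+|\mathcal A|^c}$ for some constant $c\ge1$. Take any language decidable in time $2^{O(2^n)}$, where $n$ now denotes the input length. By Proposition 2 and tape compression, it is accepted by an alternating machine that uses at most $2^n$ tape cells on all sufficiently long inputs.

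Given such an input, construct the referee with $m=n$, so $k=2^{n+1}$. Run the algorithm with $\varepsilon=1/(k+1)$. Since $(1+\varepsilon)k<k+1$, Equation (1) shows that it returns $k$ if and only if the input is rejected. For large $n$, the total time is
$$2^{c(2^{n+1}+1)+n^{O(1)}}\le2^{3c\cdot2^n}.$$
As $c$ does not depend on the language, this contradicts the time hierarchy theorem [7].

The second statement follows from the first, since $N\cdot E^\gamma\le E+N^{1/(1-\gamma)}$ for all $N,E\ge1$. ∎

## 5 Non-deterministic Automata, Universal Automata, and LTL

For more succinct winning conditions, the minimal lookahead may be too large to be written down in polynomial time. We therefore measure the complexity of computing it by the decision problem that asks for its least significant bit.

**Theorem 4.** *The minimal lookahead can be computed in triply-exponential time for non-deterministic and for universal parity automata, and in quadruply-exponential time for LTL formulas. Deciding whether it is finite and odd is*

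1. *3ExpTime-complete for non-deterministic and for universal parity automata, with hardness already for safety automata, and*
2. *4ExpTime-complete for LTL formulas.*

*Proof.* The upper bounds follow by determinization and Corollary 1.

For the lower bounds, we need much larger values of $m$, so the referee can no longer store a claim $j$. Following [11], we let Player $O$ repeat $j$ in every cell, and we let Player $I$ point out a bit that she fails to repeat.

*The modified game.* Let $d\ge2$, $m=2^d-1$, $\ell=2^m$, and $k=d\ell$. Let $\mathcal M$ use at most $\ell$ tape cells on $w$. We change the letters of Section 4.3 as follows.

- Both players pick an additional *digit* from $\{0,1\}$ at every position. In cell $i$, Player $I$'s digits encode the level $\lambda_i$ in binary, and Player $O$'s digits encode a number $z_i\in\{0,\dots,m\}$.
- A claim is now just a mark at the first position of a cell.
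- Player $I$ may mark positions by $\#$.

The automaton $\mathcal B$ works like the referee, except that in (R2) it uses the number $z_i$ of the cell it is currently reading in place of $j$. It can compare $\lambda_i$ with $z_i$, and both with $m$, digit by digit. We supply it with two flags indicating the first and the last position of a cell. Then $\mathcal B$ has a constant alphabet and $O(|w|+1)$ states, independently of $d$.

The *offset* of a position is its remainder modulo $d$. Player $O$ is *exposed* if there are two positions such that

- both lie between her first claim and the first $\#$, inclusively, with the claim coming first,
- both have the same offset as the first $\#$, and
- her digits at these positions differ.

Let $L_d$ be the set of outcomes on which $\mathcal B$ avoids $\bot$ and Player $O$ is not exposed. We show that Equation (1) holds for $L_d$, now with $k=d\ell$.

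Player $O$ uses her strategies from Lemma 4. They inspect only the levels of cells that she knows completely, so they can still be played. When she claims $j$ in cell $i$, she plays $z_{i'}=j$ for all $i'\ge i$. Then she is not exposed, and $\mathcal B$ behaves like the referee and reaches $\top$.

Player $I$ also uses his strategies from Lemma 4, which do not depend on her claims. Suppose that at some point he has seen her first claim, in cell $i$, and a complete cell $i'>i$ with $z_{i'}\ne z_i$. Then he chooses an offset at which the two numbers differ, and puts a single $\#$ on his next position with that offset. This exposes her. If this never happens, he plays no $\#$. In that case, $\mathcal B$ behaves like the referee on the claim $z_i$, or on no claim at all, and reaches $\bot$.

This proves Equation (1) for $L_d$. Since $k$ is even, $\mathrm{opt}(L_d)$ is odd if and only if $\mathcal M$ accepts $w$. It remains to describe $L_d$ succinctly.

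1.) Take a language in 3ExpTime. By Proposition 2, it is accepted by a machine for which $\ell=2^{2^d-1}$ tape cells suffice, with $d$ polynomial in $|w|$.

For each offset $o$, let $\mathcal B_o$ be the following deterministic safety automaton. It counts positions modulo $d$ and runs $\mathcal B$. It rejects if $\mathcal B$ reaches $\bot$, or if Player $O$ is exposed and the first $\#$ has offset $o$. For the latter, it remembers whether a claim has occurred, which digits she has played at offset $o$ since then, and whether a $\#$ has occurred. Let $\mathcal B'_o$ be the variant that additionally rejects if the first $\#$ has an offset other than $o$. These automata have polynomial size, and
$$L_d=\bigcap_{o<d}L(\mathcal B_o)=\bigcup_{o<d}L(\mathcal B'_o).$$
Taking disjoint unions yields a universal and a non-deterministic safety automaton for $L_d$.

2.) Take a language in 4ExpTime. Now $\ell$ tape cells suffice for $d=2^n$ with $n\ge1$ polynomial in $|w|$.

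We represent each player's constant alphabet by propositions, using a fixed surjection from valuations to letters. Player $I$ also controls address propositions $a_0,\dots,a_{n-1}$. Let $\psi_{\mathrm{addr}}$ be the standard formula of size $O(n^2)$ stating that they form a binary counter modulo $2^n$ starting at zero. Then the address of a position is its offset, and the two flags of $\mathcal B$ are given by propositional formulas. Let $\psi_\#=\mathbf G(\#\to\mathbf X\mathbf G\neg\#)$.

LTL cannot count modulo three, so we let Player $O$ write down the run of $\mathcal B$. She controls a proposition $\mathit{st}_q$ for each state $q$ of $\mathcal B$. For a letter $\sigma$ of $\mathcal B$, including the flags, let the propositional formula $[\sigma]$ state that the current position carries $\sigma$. With $q_{\mathcal B}$ and $\delta_{\mathcal B}$ the initial state and the transition function of $\mathcal B$, define
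$$\psi_{\mathcal B}=\mathit{st}_{q_{\mathcal B}}\wedge\mathbf G\bigwedge_{q,\sigma}\big((\mathit{st}_q\wedge[\sigma])\to\mathbf X\,\mathit{st}_{\delta_{\mathcal B}(q,\sigma)}\big)\wedge\mathbf G\neg\mathit{st}_\bot.$$
If $\psi_{\mathcal B}$ holds, then by induction the proposition of the actual state holds at every position, so $\mathcal B$ avoids $\bot$. Conversely, if $\mathcal B$ avoids $\bot$, then Player $O$ satisfies $\psi_{\mathcal B}$ by playing exactly the proposition of the actual state. She can do so, as this state depends only on earlier positions.

Let $\mathit{claim}$ state that the current position is the first of a cell and carries a claim, and let $\mathit{dig}$ be her digit. Define
$$\mathit{same}=\mathbf F\#\wedge\bigwedge_{j<n}\big(a_j\leftrightarrow\mathbf F(\#\wedge a_j)\big),$$
$$\psi_{\mathrm{exp}}=\mathbf F\big(\mathit{claim}\wedge\mathbf F(\mathit{same}\wedge\mathit{dig})\wedge\mathbf F(\mathit{same}\wedge\neg\mathit{dig})\big).$$
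Assume $\psi_{\mathrm{addr}}\wedge\psi_\#$. Then $\mathit{same}$ holds exactly at the positions up to the unique $\#$ that share its offset, and nowhere if there is no $\#$. So $\psi_{\mathrm{exp}}$ holds if and only if Player $O$ is exposed. Finally, let
$$\varphi=(\psi_{\mathrm{addr}}\wedge\psi_\#)\to(\psi_{\mathcal B}\wedge\neg\psi_{\mathrm{exp}}),$$
which has polynomial size.

Player $O$'s strategies for $L_d$, extended by the run of $\mathcal B$, satisfy $\varphi$. Player $I$'s strategies use $\#$ at most once, so together with correct addresses they violate $\varphi$. Hence, $\varphi$ has minimal lookahead $\mathrm{opt}(L_d)$. ∎

The number $k$ in the proof of Theorem 2 is even as well, so the same decision problem is 2ExpTime-complete for deterministic automata. Table 1 summarizes the results. Its approximation column follows from Theorem 1 by determinization.

| Winning condition | Is opt finite? [10, 11] | Factor $1+\varepsilon$, fixed $\varepsilon$ | Exact value |
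|---|---|---|---|
| deterministic parity | ExpTime-complete | exponential time | 2ExpTime-complete |
| non-deterministic parity | 2ExpTime-complete | doubly-exponential time | 3ExpTime-complete |
| universal parity | 2ExpTime-complete | doubly-exponential time | 3ExpTime-complete |
| LTL | 3ExpTime-complete | triply-exponential time | 4ExpTime-complete |

**Table 1.** The complexity of determining the minimal lookahead.

## 6 Games and Markov Decision Processes with Delayed Observations

Lookahead for one player is a delay in the observations of the other (cf. [5]). We conclude by reading Lemma 4 from this perspective.

A *plant* consists of finite sets of states and actions, an initial state $v_0$, and a non-empty set of successors for each pair of a state and an action. In step $i$, the controller's action $a_i$ is applied to the state $v_i$, and the environment picks a successor $v_{i+1}$. Under *delay* $\tau$, the controller picks $a_i$ knowing only its earlier actions and the states $v_0,\dots,v_{\max\{0,i-\tau\}}$.

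The *safety problem* asks whether the controller can avoid a given set of unsafe states. In a *Markov decision process*, successors are instead drawn according to given rational probabilities, and states carry rational rewards. The *planning problem* asks whether some, possibly randomized, strategy achieves at least a given rational expected discounted reward, for a given rational discount factor in $(0,1)$.

**Theorem 5.** *The safety problem and the planning problem are ExpTime-complete if $\tau$ is given in unary, and 2ExpTime-complete if $\tau$ is given in binary.*

*Proof.* The upper bounds are standard [3, 12]. Adding the $\tau$ pending actions to the state yields a delay-free instance whose size is exponential in $\tau$. For each choice of the first $\tau$ actions, this instance is solved in time polynomial in its size.

For hardness, take the referee of Section 4.3. The states of the plant are pairs of a state of the referee and a letter of $\Sigma_O$, and the actions are the letters of $\Sigma_I$. After action $a$, the environment picks any $b\in\Sigma_O$. The referee then reads $(a,b)$, and $b$ is stored in the second component. The initial state pairs the referee's initial state with an arbitrary letter. A state is unsafe if its first component is $\top$.

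Let $\tau=k-1$. The controller then picks $\alpha(i)$ knowing exactly the letters $\beta(p)$ with $p\le i-k$. So its deterministic strategies are those of Player $I$ with lookahead $k$. By Lemma 4.2 and Lemma 4.3, it can avoid the unsafe states if and only if $\mathcal M$ accepts $w$.

For machines with exponential space, $\tau$ has polynomially many binary digits. For machines with polynomial space, we choose $m$ logarithmic in $|w|$, so $\tau$ is polynomial. Proposition 2 gives both lower bounds for the safety problem.

For the planning problem, draw $b$ uniformly at random. Assign reward $-1$ to unsafe states and $0$ to all others, and take discount factor $1/2$ and threshold $0$. A safe strategy achieves this threshold. Conversely, a strategy achieving it reaches an unsafe state with probability zero. Fixing, after each observed history, an action that it plays with positive probability yields a deterministic strategy. This strategy is safe, since each finite play consistent with it has positive probability under the original strategy. ∎

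## 7 Conclusion

We determined the complexity of computing the minimal lookahead in delay games. For deterministic, non-deterministic, and universal parity automata, as well as for LTL, it is one exponential above that of deciding whether any lookahead suffices. Thus, the naive algorithm that stores the whole buffer lies in the optimal complexity class.

The additional exponential is due to precision alone. Replacing blocks of the buffer by their behaviors removes it for every fixed approximation ratio greater than one, at a cost exponential in $1/\varepsilon$ that cannot be avoided. The checksum explains why: when the lookahead is known exactly, the interleaving of single moves lets a small automaton compare words far longer than it could store.
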